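\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Lhat}{{\hat{\mathcal L}}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Shat}{{\hat{\mathcal S}}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
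\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title{The fastest lift of a reversible diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal factor, the smallest $L^2$ relaxation time among all second-order lifts of a reversible diffusion. It is the best constant in a Poincaré inequality for $\frac12$-Hölder maps into Hilbert space. The result holds in every dimension, for every continuous potential, and without any curvature assumption. It decides which diffusions admit a square-root speed-up. On the line and in the plane, the fastest lift relaxes in a time of order of the inverse Cheeger constant. In dimension three this fails, because of an obstruction that is not a bottleneck. For finite Markov chains, the best relaxation time is given by a semidefinite program, and there are chains that no lift accelerates although their conductance allows a full square-root speed-up.
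\end{abstract}

\section{Introduction}

A Markov process can often be brought to equilibrium faster by lifting it. One adds an auxiliary variable, usually a velocity, which makes the motion persistent and destroys reversibility \cite{DHN,CLP}. For diffusions, Eberle and Lörler \cite{EL} formalised this idea through second-order lifts. Langevin dynamics, randomised Hamiltonian Monte Carlo and the common piecewise deterministic samplers are all lifts of the overdamped Langevin diffusion. If the diffusion has spectral gap $m$, then every lift has relaxation time at least of order $m^{-1/2}$, and a lift attaining this order is called optimal \cite{EL}.

The search for optimal lifts has driven much of the recent work on quantitative hypocoercivity. Building on \cite{AAMN}, Cao, Lu and Wang \cite{CLW} obtained the rate $\sqrt m$ for Langevin dynamics in a convex potential. There are now versions for piecewise deterministic processes \cite{LW}, for manifolds with boundary \cite{ELb} and for relative entropy \cite{Lu}, as well as shorter proofs \cite{FLL,ELc}. Eberle, Guillin, Hahn, Lörler and Michel \cite{EGHLM} gave general sufficient conditions by means of a flow Poincaré inequality, and limitations in the subgeometric case are studied in \cite{GRW}. The positive results all start from a given dynamics, and they typically reach the order $m^{-1/2}$ under a curvature bound on the scale of $m$. They leave the underlying question open: \emph{given a reversible diffusion, how fast is its fastest lift?}

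For the mixing time of finite Markov chains, Chen, Lovász and Pak \cite{CLP} answered the corresponding question in terms of multicommodity flows, see also \cite{AST,RS}. Their lift routes mass between all pairs of states. It is noted in \cite{EL} that it is unclear how to extend this approach to continuous time. Moreover, mixing and $L^2$ relaxation are different requirements, and they turn out to have different answers.

\medskip

We answer the question for all diffusions with Dirichlet form $\frac12\int|\nabla f|^2\diff\mu$ on a complete Riemannian manifold. Consider an arbitrary, possibly degenerate, second Riemannian metric $G$ with distance $d_G$. Let $\CH$ be the best constant in the \emph{Hölder--Poincaré inequality}
\[
 \Var_\mu(\vp)\ \le\ \CH\int\sqrt{\tr G}\diff\mu
 \qquad\text{whenever }\ |\vp(x)-\vp(y)|^2\le d_G(x,y),
\]
where $\vp$ takes values in a Euclidean space of any dimension. Theorem~\ref{thm:main} states that the infimum $t_*$ of the relaxation times of all second-order lifts satisfies
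\[
 \CH\ \le\ t_*\ \le\ C\,\CH
\]
with a universal constant $C$. Hence optimal lifts exist precisely if $\CH=O(m^{-1/2})$. Since $\CH$ involves no derivatives of the potential or of the diffusion matrix, the existence of optimal lifts is stable under bounded perturbations of both.

The formula also shows what limits acceleration. Real-valued $\vp$ detect bottlenecks and give $t_*\ge1/(2h)$, where $h$ is the Cheeger constant. This bound is sharp on the line and in the plane, so there a square-root speed-up is possible if and only if Buser's inequality $m=O(h^2)$ holds. For potentials on $\R^d$ with Hessian bounded by $\beta$, it is sharp up to a factor of order $(1+d\log(3\beta/m))^{1/2}$. However, vector-valued $\vp$ give a further obstruction. We construct diffusions on $\R^3$ that satisfy Buser's inequality and have no optimal lift.

The fast lift alternates between resting and travelling along a randomly chosen path, as in \cite{CLP}. The paths form a continuous version of the expander flows of Arora, Rao and Vazirani \cite{ARV}. Two difficulties have to be overcome. Relaxation in $L^2$ is sensitive to sets of arbitrarily small measure, so all paths must have bounded duration, and the departure rate and the congestion must be bounded everywhere. We show that these constraints cost only a constant factor. Secondly, a lift has to reproduce the Dirichlet form exactly, which we achieve by adding rare and fast excursions. The resulting process depends on the potential in a non-local way. Our theorem therefore describes what lifting can achieve, and it is not a sampling algorithm.

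\medskip

Section~\ref{sec:lifts} introduces the setting and proves a displacement bound valid for all lifts. Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:cheeger} we compare $t_*$ with the Cheeger constant, and Section~\ref{sec:chains} treats Markov chains. Throughout, $C$ and $c$ denote positive universal constants that may change from line to line.

\section{Second-order lifts}\label{sec:lifts}

\subsection{Setting and definitions}

Let $(\S,g)$ be a connected smooth Riemannian manifold of dimension $d\geq1$ which is complete as a metric space and has a smooth or empty boundary. Let $\mu=e^{-U}\mathrm{vol}$ be a probability measure, where $U$ is continuous. We consider the reversible diffusion with Dirichlet form
\[
 \E(f,f')=\frac12\int\langle\nabla f,\nabla f'\rangle\diff\mu .
\]
The domain $\dom(\E)$ is the closure of $C_c^\infty(\S)$, with no condition on the boundary, and it contains all bounded Lipschitz functions. We denote the generator by $\mL$ and its spectral gap by $m$. For $\S=\R^d$ this is the overdamped Langevin diffusion. A diffusion matrix corresponds to the inverse of $g$, and a boundary is reflecting.

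\begin{Def}[Second-order lifts \cite{EL,EGHLM}]
Let $(\hat Z_t)$ be a Markov process on a Polish space $\Shat$ with invariant probability measure $\hat\mu$. Let $(\hat P_t)$ be its strongly continuous semigroup on $L^2(\hat\mu)$, with generator $\Lhat$, and let $\pi\colon\Shat\to\S$ be a measurable surjection with $\hat\mu\circ\pi^{-1}=\mu$. The process is a \emph{lift} if, for all $f,f'$ in a core of $\mL$, the function $f\circ\pi$ lies in $\dom(\Lhat)$ and $Y_f=\Lhat(f\circ\pi)$ satisfies
\begin{equation}\label{eq:lift}
 \langle Y_f,f'\circ\pi\rangle_{L^2(\hat\mu)}=0,\qquad
 \langle Y_f,Y_{f'}\rangle_{L^2(\hat\mu)}=2\,\E(f,f').
\end{equation}
\end{Def}

Since $\Lhat$ is closed, these properties extend from any dense subspace of $\dom(\E)$ to all of $\dom(\E)$. In particular, it is enough to verify them on $C_c^\infty(\S)$. We write $X_t=\pi(\hat Z_t)$, and $\Ex$ refers to the stationary process. Let $L_0^2$ be the space of mean-zero functions. The \emph{relaxation time} of a lift and the \emph{optimal relaxation time} of the diffusion are
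\[
 \trel(\hat P)=\inf\bigl\{t\ge0:\|\hat P_t\|_{L_0^2(\hat\mu)\to L_0^2(\hat\mu)}\le e^{-1}\bigr\},
 \qquad t_*=\inf_{\text{lifts}}\trel(\hat P).
\]

A \emph{test metric} is a bounded continuous field $G$ of non-negative symmetric bilinear forms on the tangent spaces of $\S$. We set
\[
 d_G(x,y)=\inf_\gamma\int G(\dot\gamma_s,\dot\gamma_s)^{1/2}\diff s,\qquad
 \cost(G)=\int\sqrt{\tr G}\diff\mu,
\]
where the infimum is over piecewise $C^1$ curves from $x$ to $y$, and the trace is taken with respect to $g$. A function $f$ that is $1$-Lipschitz for $d_G$ is Lipschitz for $g$. Almost everywhere it satisfies
\begin{equation}\label{eq:lipgrad}
 |\mathrm df(v)|\le G(v,v)^{1/2}\quad\text{for all }v,\qquad\text{and hence}\qquad|\nabla f|\le\sqrt{\tr G}.
\end{equation}

\begin{Def}[Hölder--Poincaré constant]\label{def:CH}
A pair $(\vp,G)$ is \emph{admissible} if $G$ is a test metric and $\vp\colon\S\to\R^N$ is a bounded map, for some $N$, with $|\vp(x)-\vp(y)|^2\le d_G(x,y)$ for all $x,y$. We denote by $\CH\in(0,\infty]$ the smallest constant such that, for all admissible pairs,
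\[
 \Var_\mu(\vp):=\int|\vp-\mu(\vp)|^2\diff\mu\ \le\ \CH\cost(G).
\]
\end{Def}

\subsection{A displacement bound for lifts}

In the usual examples, $X_t$ has a velocity $V_t$ with identity covariance, so that its mean speed in the metric $G$ is at most $\cost(G)$. The next lemma obtains the same conclusion from \eqref{eq:lift} alone.

\begin{Lem}[Displacement bound]\label{lem:displacement}
For every lift, every test metric $G$ and every $t\ge0$,
\[
 \Ex\, d_G(X_0,X_t)\ \le\ t\cost(G).
\]
\end{Lem}

\begin{proof}
Let $f,f',k$ be bounded Lipschitz functions, which we identify with their compositions with $\pi$. Put $\Delta_sf=f(X_s)-f(X_0)$. By the first identity in \eqref{eq:lift},
\begin{equation}\label{eq:nojumps}
 \Ex(\Delta_sf)^2=2\langle f-\hat P_sf,f\rangle=o(s)\qquad\text{as }s\to0.
\end{equation}
We have $\hat P_s(ff')-ff'=f(\hat P_sf'-f')+f'(\hat P_sf-f)+\Ex[\Delta_sf\,\Delta_sf'\mid\hat Z_0]$. The last term is $o(s)$ in $L^1$, so that $Y_{ff'}=fY_{f'}+f'Y_f$. This product rule gives
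\[
 2\int k\,Y_fY_{f'}\diff\hat\mu=\langle Y_{kf},Y_{f'}\rangle+\langle Y_{kf'},Y_f\rangle-\langle Y_k,Y_{ff'}\rangle .
\]
By the second identity in \eqref{eq:lift}, the right-hand side equals $2\int k\langle\nabla f,\nabla f'\rangle\diff\mu$. Hence
\begin{equation}\label{eq:condcov}
 \Ex\bigl[(Y_fY_{f'})(\hat Z_0)\mid X_0\bigr]=\langle\nabla f,\nabla f'\rangle(X_0).
\end{equation}

Now let $f_1,\dots,f_l$ be bounded and $1$-Lipschitz for $d_G$. Let $A_x\colon T_x\S\to\R^l$ be the map $v\mapsto(\mathrm df_i(v))_i$. Given $X_0=x$, the vector $Y=(Y_{f_i}(\hat Z_0))_i$ has second moment matrix $A_xA_x^*$ by \eqref{eq:condcov}. Thus $Y=A_xV$ almost surely, where $V=A_x^+Y$ and $A_x^+$ is the pseudo-inverse. The conditional second moment of $V$ is the orthogonal projection $A_x^+A_x$, so $\Ex[G(V,V)\mid X_0]\le\tr G(X_0)$. By \eqref{eq:lipgrad} and Jensen's inequality,
\[
 \int\max_i|Y_{f_i}|\diff\hat\mu\ \le\ \Ex\,G(V,V)^{1/2}\ \le\ \cost(G).
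\]

Finally, write
\[
 \Delta_tf_i=\sum_{j=0}^{n-1}(\hat P_{t/n}f_i-f_i)(\hat Z_{jt/n})+M_i .
\]
Here $M_i$ is a sum of $n$ martingale increments, and $\Ex M_i^2\le n\,\Ex(\Delta_{t/n}f_i)^2\to0$ by \eqref{eq:nojumps}. Letting $n\to\infty$ yields $\Ex\max_i|\Delta_tf_i|\le t\cost(G)$. Take $f_i=\min(d_G(\cdot,x_i),i)$ for a dense sequence $(x_i)$. Then $\sup_i|f_i(x)-f_i(y)|=d_G(x,y)$, and the claim follows by monotone convergence as $l\to\infty$.
\end{proof}

\section{The optimal relaxation time}\label{sec:main}

\subsection{Main result}

Following \cite{EGHLM}, we say that $(\hat P_t)$ satisfies a flow Poincaré inequality with duration $\tau$ and constant $\nu^{-1}$ if
\[
 \int_0^\tau\|\hat P_tF\|^2\diff t\ \le\ \frac1\nu\int_0^\tau\langle\hat P_tF,-\Lhat\hat P_tF\rangle\diff t
 \qquad\text{for all }F\in L_0^2(\hat\mu)\cap\dom(\Lhat).
\]

\begin{Thm}[Variational formula for the fastest lift]\label{thm:main}
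There is a universal constant $C$ such that the following holds for every $(\S,g,\mu)$ as above.
\begin{enumerate}[(i)]
 \item Every lift satisfies $\trel(\hat P)\ge\CH$.
 \item If $\CH<\infty$, there is a piecewise deterministic lift with $\trel(\hat P)\le C\,\CH$. It satisfies a flow Poincaré inequality with duration $96\,\CH$ and constant $C\,\CH$.
\end{enumerate}
In particular, $\CH\le t_*\le C\,\CH$.
\end{Thm}

The proof is given in Section~\ref{ssec:mainproof}. We have made no attempt to optimise $C$.

\begin{Rem}
\begin{enumerate}[(i)]
 \item A family of diffusions admits lifts with relaxation time $O(m^{-1/2})$ if and only if $\CH\sqrt m$ is bounded along the family.
 \item The lower bound uses only observables of the position. The upper bound concerns all of $L^2(\hat\mu)$. So relaxing the auxiliary variable as well costs at most a constant factor.
 \item The proof of the lower bound also applies to the time averages $\frac1t\int_0^t\hat P_s\diff s$. Their relaxation time is of the order of the inverse singular value gap of $\Lhat$, and it is at most a constant times $\trel(\hat P)$, see \cite{Cha,ELc}. Hence the best singular value gap of a lift is of order $1/\CH$.
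\end{enumerate}
\end{Rem}

\begin{Cor}[Stability]\label{cor:stability}
Let $g'$ be a metric with $a^{-2}g\le g'\le a^2g$. Let $\mu'$ be a probability measure whose density $\varrho$ with respect to $\mu$ is continuous and satisfies $\sup\varrho\le b\inf\varrho$. Then the quantities associated with $(g',\mu')$ satisfy
\[
 t_*'\le C\,ab\,t_*\qquad\text{and}\qquad t_*'\sqrt{m'}\le C\,a^2b^{3/2}\,t_*\sqrt m .
\]
\end{Cor}

\begin{proof}
The two settings have the same admissible pairs. Moreover, $\Var_{\mu'}\le\sup\varrho\cdot\Var_\mu$ and $\cost'\ge a^{-1}\inf\varrho\cdot\cost$. Thus $\CH'\le ab\,\CH$. In the same way, $m'\le a^2b\,m$.
\end{proof}

\begin{Exa}[Rough potentials and coefficients]
Let $U_0$ be a smooth convex potential on $\R^d$ whose generator has discrete spectrum. Then Langevin dynamics gives $t_*\le Cm^{-1/2}$ \cite{CLW,EGHLM}. Now add any bounded continuous function $W$ to $U_0$, and use any smooth diffusion matrix with eigenvalues in $[a^{-2},a^2]$. By Corollary~\ref{cor:stability}, the new diffusion still has an optimal lift, with a constant depending only on $a$ and the oscillation of $W$. Neither the dimension nor any derivative of $W$ enters. In contrast, the Langevin rate $\sqrt{m/(1+K)}$ of \cite{CLW,EGHLM} requires $\nabla^2U\ge-Km$.
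\end{Exa}

\subsection{Routing and completion}

The construction rests on two lemmas. The first is the heart of the matter. It turns the Hölder--Poincaré inequality into a family of paths with bounded congestion whose endpoints form an expander. From now on we assume $\CH<\infty$ and put
\[
 T=48\,\CH .
\]

\begin{Lem}[Routing lemma]\label{lem:routing}
There is a finite measure $\eta$ on paths $\gamma\colon[0,1]\to\S$ of finite energy, invariant under time reversal, such that
\begin{align}
 \int u(\gamma_0)\diff\eta&\le\int u\diff\mu,\qquad\iint_0^1u(\gamma_s)\diff s\diff\eta\le\int u\diff\mu,\label{eq:R1}\\
 \iint_0^1G(\dot\gamma_s,\dot\gamma_s)\diff s\diff\eta&\le T^2\int\tr G\diff\mu,\label{eq:R2}\\
 \int\bigl(f(\gamma_0)-f(\gamma_1)\bigr)^2\diff\eta&\ge\frac1{17}\Var_\mu(f)\label{eq:R3}
\end{align}
for all measurable $u\ge0$, all test metrics $G$ and all $f\in L^2(\mu)$.
\end{Lem}

The second lemma turns the inequality \eqref{eq:R2} into the identity required of a lift. Let $\Gamma$ be the set of continuous paths $\gamma\colon[0,\zeta]\to\S$ of duration $\zeta=\zeta(\gamma)\in(0,T]$. It is a Polish space when identified with $(0,T]\times C([0,1],\S)$. For a measure $\Lambda$ on $\Gamma$, define the departure measure and the occupation measure by
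\[
 \Lambda_0(A)=\Lambda(\gamma_0\in A),\qquad\mu_1(A)=\iint_0^\zeta1_A(\gamma_s)\diff s\diff\Lambda .
\]

\begin{Lem}[Completion lemma]\label{lem:completion}
There is a measure $\Lambda$ on $\Gamma$, carried by absolutely continuous paths and invariant under time reversal, such that $\Lambda_0\le\mu/T$, $\mu_1\le\mu/2$, and
\begin{align}
 \iint_0^\zeta\mathrm df(\dot\gamma_s)^2\diff s\diff\Lambda&=\int|\nabla f|^2\diff\mu&&\text{for all }f\in C_c^\infty(\S),\label{eq:exact}\\
 \int\bigl(f(\gamma_0)-f(\gamma_\zeta)\bigr)^2\diff\Lambda&\ge\frac1{68\,T}\Var_\mu(f)&&\text{for all }f\in L^2(\mu).\label{eq:expander}
\end{align}
\end{Lem}

These lemmas are proved in Sections~\ref{ssec:routing} and \ref{ssec:completion}.

\subsection{Proof of the variational formula}\label{ssec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $t>\trel(\hat P)$, and let $(\vp,G)$ be admissible. We apply the bound on $\hat P_t$ to each centred component of $\vp$. Together with Lemma~\ref{lem:displacement}, this gives
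\[
 2(1-e^{-1})\Var_\mu(\vp)\le\Ex|\vp(X_t)-\vp(X_0)|^2\le\Ex\,d_G(X_0,X_t)\le t\cost(G).
\]
Since $2(1-e^{-1})>1$, we obtain $\CH\le t$.

(ii) \textit{Step 1: The process.} Take $\Lambda$ from Lemma~\ref{lem:completion} and put $\mu_0=\mu-\mu_1\ge\mu/2$. Choose a version $q\le2/T$ of the density $\diff\Lambda_0/\diff\mu_0$. Disintegrate $\Lambda=\int\Lambda_x\,\Lambda_0(\diff x)$, where $\Lambda_x$ is a probability measure on absolutely continuous paths starting at $x$. The state space is the disjoint union
\[
 \Shat=\S\ \sqcup\ \{(\gamma,s):\gamma\in\Gamma,\ 0\le s<\zeta(\gamma)\},\qquad\pi(x)=x,\quad\pi(\gamma,s)=\gamma_s .
\]
In a state $x\in\S$ the process rests. At rate $q(x)$ it jumps to $(\gamma,0)$, where $\gamma\sim\Lambda_x$. Then $s$ increases at unit speed, and when $s$ reaches $\zeta$ the process enters the resting state $\gamma_\zeta$. As $q$ is bounded, this defines a non-explosive Markov process with right-continuous paths. Let $\hat\mu$ be equal to $\mu_0$ on $\S$ and to $\Lambda(\diff\gamma)\diff s$ on the second component. Then $\hat\mu\circ\pi^{-1}=\mu_0+\mu_1=\mu$.

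\textit{Step 2: Invariance and dissipation.} Let $F$ be bounded and measurable. Put
\[
 F_t=\hat P_tF,\qquad r_t=F_t|_\S,\qquad b_t(\gamma)=F_t(\gamma,0).
\]
The motion along a path is deterministic, so
\begin{equation}\label{eq:delay}
 F_t(\gamma,s)=b_{t+s}(\gamma),\qquad b_{t+\zeta}(\gamma)=r_t(\gamma_\zeta).
\end{equation}
Conditioning on the first jump shows that $t\mapsto r_t(x)$ is Lipschitz and that, for almost every $t$,
\begin{equation}\label{eq:rest}
 \partial_tr_t(x)=q(x)\int\bigl(b_t(\gamma)-r_t(x)\bigr)\Lambda_x(\diff\gamma).
\end{equation}
For $\chi\in C^1(\R)$, we have
\[
 \int\chi(F_t)\diff\hat\mu=\int\chi(r_t)\diff\mu_0+\iint_t^{t+\zeta}\chi(b_s)\diff s\diff\Lambda .
\]
By reversal invariance, $\gamma_0$ and $\gamma_\zeta$ have the same distribution under $\Lambda$. Therefore
\[
 \frac{\diff}{\diff t}\int\chi(F_t)\diff\hat\mu
 =\int\Bigl(\chi'(r_t(\gamma_0))\bigl(b_t(\gamma)-r_t(\gamma_0)\bigr)+\chi(r_t(\gamma_0))-\chi(b_t(\gamma))\Bigr)\diff\Lambda .
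\]
The choice $\chi(y)=y$ shows that $\hat\mu$ is invariant. The semigroup is then strongly continuous on $L^2(\hat\mu)$, by right-continuity of the paths. The choice $\chi(y)=y^2$ gives
\begin{equation}\label{eq:dissipation}
 -\frac{\diff}{\diff t}\|F_t\|^2=D(t):=\int\bigl(b_t(\gamma)-r_t(\gamma_0)\bigr)^2\diff\Lambda .
\end{equation}

\textit{Step 3: The lift property.} For $f\in C_c^\infty(\S)$, let $Y(\gamma,s)=\mathrm df(\dot\gamma_s)$ where the derivative exists, and let $Y=0$ elsewhere, in particular on $\S$. Then $f(X_t)-f(X_0)=\int_0^tY(\hat Z_s)\diff s$ almost surely, and $\|Y\|^2=2\E(f,f)$ by \eqref{eq:exact}. Hence $f\circ\pi\in\dom(\Lhat)$ and $Y_f=Y$. The second identity in \eqref{eq:lift} follows by polarisation. The first holds because $\int_0^\zeta f'(\gamma_s)\,\mathrm df(\dot\gamma_s)\diff s$ changes sign under time reversal.

\textit{Step 4: Relaxation.} Let $F$ have mean zero, and put
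\[
 J=\int_0^{2T}D(t)\diff t=\|F\|^2-\|F_{2T}\|^2,\qquad\omega(x)=\int_0^{2T}|\partial_tr_t(x)|\diff t,\qquad f=r_{2T}.
\]
By \eqref{eq:rest} and Jensen's inequality,
\begin{equation}\label{eq:slow}
 \int|\partial_tr_t|^2\diff\mu\le2\int|\partial_tr_t|^2\diff\mu_0\le\frac4TD(t),\qquad\text{so that}\qquad\int\omega^2\diff\mu\le8J .
\end{equation}
For $t\in[T,2T]$ we have $b_t(\gamma)=r_{t-\zeta}(\gamma_\zeta)$, and thus
\[
 |f(\gamma_0)-f(\gamma_\zeta)|\le\omega(\gamma_0)+\omega(\gamma_\zeta)+|b_t(\gamma)-r_t(\gamma_0)| .
\]
We square, integrate against $\Lambda$ and average over $t\in[T,2T]$. Using $\Lambda_0\le\mu/T$ and \eqref{eq:expander}, we get
\[
 \frac1{68\,T}\Var_\mu(f)\le\frac3T(8J+8J+J)=\frac{51J}T .
\]
By \eqref{eq:delay}, $F_{2T}(\gamma,s)=r_{2T+s-\zeta}(\gamma_\zeta)$, which differs from $f(\gamma_\zeta)$ by at most $\omega(\gamma_\zeta)$. Since $F_{2T}$ has mean zero,
\begin{align*}
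 \|F_{2T}\|^2\le\|F_{2T}-\mu(f)\|^2&\le\Var_\mu(f)+2T\int\bigl((f-\mu(f))^2+\omega^2\bigr)\diff\Lambda_0\\
 &\le3\Var_\mu(f)+16J\le KJ
\end{align*}
with $K=3\cdot68\cdot51+16$. Hence $\|F_{2T}\|^2\le\frac K{K+1}\|F\|^2$, and this extends to all $F\in L_0^2(\hat\mu)$ by density. Iterating gives $\trel(\hat P)\le4(K+1)T$. Moreover,
\[
 \int_0^{2T}\|F_t\|^2\diff t\le2T\|F\|^2\le2T(K+1)\bigl(\|F\|^2-\|F_{2T}\|^2\bigr),
\]
which is the flow Poincaré inequality with duration $2T$ and constant $4(K+1)T$.
\end{proof}

\subsection{Proof of the routing lemma}\label{ssec:routing}

We need a variant with additive errors of Minty's extension theorem for $\frac12$-Hölder maps \cite{Minty}.

\begin{Lem}[Hölder correction]\label{lem:minty}
Let $\rho$ be a pseudometric on a set $E$, and let $E'\subseteq E$ be non-empty. Suppose that a bounded map $\vp\colon E'\to\R^N$ and a function $k\colon E'\to[0,\infty)$ satisfy
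\[
 |\vp(x)-\vp(y)|^2\le k(x)+k(y)+\rho(x,y)\qquad\text{for all }x,y\in E'.
\]
Then there is a bounded map $\psi\colon E\to\R^N$ with $|\psi(x)-\psi(y)|^2\le\rho(x,y)$ on $E$ and $|\psi-\vp|^2\le k$ on $E'$.
\end{Lem}

\begin{proof}
For $x\in E$ and $z\in\R^N$, let $S_x(z)=\sup_{y\in E'}\bigl(|z-\vp(y)|^2-k(y)-\rho(x,y)\bigr)$. The function $S_x(z)-|z|^2$ is finite and convex. Hence $S_x$ has a unique minimiser $\psi(x)$, which lies in the closed convex hull of $\vp(E')$, and
\[
 |z-\psi(x)|^2\le S_x(z)-S_x(\psi(x))\qquad\text{for all }z.
\]
Add this inequality for $(x,z)=(x,\psi(y))$ and for $(y,\psi(x))$. Since $|S_x-S_y|\le\rho(x,y)$, we obtain the Hölder bound. For $x\in E'$, we have $S_x(\vp(x))\le k(x)$ and $S_x(\psi(x))\ge|\psi(x)-\vp(x)|^2-k(x)$. So the choice $z=\vp(x)$ gives $|\psi(x)-\vp(x)|^2\le k(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Let $\mathcal Z$ be the set of quadruples $z=(\vp,u,w,G)$ of the following kind. The map $\vp\colon\S\to\R^N$ is bounded and continuous, for some $N$. The functions $u,w\ge0$ are continuous, $u$ is $\mu$-integrable and $w$ is bounded. The test metric $G$ satisfies $G\ge\eps g$ for some $\eps>0$. For paths $\gamma\colon[0,1]\to\S$ of finite energy, put
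\begin{align*}
 \Psi_z(\gamma)&=u(\gamma_0)+u(\gamma_1)+\int_0^1\bigl(w(\gamma_s)+T^{-2}G(\dot\gamma_s,\dot\gamma_s)\bigr)\diff s-|\vp(\gamma_0)-\vp(\gamma_1)|^2,\\
 \Xi(z)&=\int(2u+w+\tr G)\diff\mu-\frac1{17}\Var_\mu(\vp).
\end{align*}
We set $\Psi_z=\infty$ on all other continuous paths.

\textit{Step 1: If $\Psi_z\ge0$, then $\Xi(z)\ge0$.} We may assume $\mu(\vp)=0$. Replacing $u$ by $\min(u,4\|\vp\|_\infty^2)$ preserves the hypothesis, so we may assume that $u$ is bounded. Adding an arbitrarily small constant to $w$, we may also assume $\inf w>0$. Define
\[
 W=u+w+|\vp|^2\qquad\text{and}\qquad\tilde G=T^{-2}\,W\,G .
\]
Consider a piecewise $C^1$ curve from $x$ to $y$ with $\tilde G$-length $\ell$. Parametrise it on an interval $[0,\tau]$ in such a way that $T^{-2}G(\dot\gamma_s,\dot\gamma_s)=W(\gamma_s)$ almost everywhere. Then $\ell=\int_0^\tau W(\gamma_s)\diff s$. For $t\le\min(\tau,1)$, we apply the hypothesis to the stopped path $s\mapsto\gamma_{\min(s,t)}$. Since $w\le W$, we get
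\begin{equation}\label{eq:stopped}
 |\vp(x)-\vp(\gamma_t)|^2\le u(x)+u(\gamma_t)+w(\gamma_t)+2\ell .
\end{equation}
If $\tau\le1$, we use \eqref{eq:stopped} with $t=\tau$. If $\tau>1$, then \eqref{eq:stopped} gives
\[
 |\vp(x)|^2\le2|\vp(\gamma_t)|^2+2|\vp(x)-\vp(\gamma_t)|^2\le2u(x)+2W(\gamma_t)+4\ell\qquad\text{for all }t\in[0,1].
\]
Integrating over $t$ yields $|\vp(x)|^2\le2u(x)+6\ell$. The same bound holds at $y$, by reversing the curve. With $k=4(u+w)$, both cases lead to
\[
 |\vp(x)-\vp(y)|^2\le k(x)+k(y)+24\,d_{\tilde G}(x,y).
\]
By Lemma~\ref{lem:minty}, there is a map $\psi$ with $|\psi-\vp|^2\le k$ such that $(\psi,24^2\tilde G)$ is admissible. By the definitions of $\CH$ and $T$,
\[
 \Var_\mu(\psi)\le\frac{24\,\CH}T\int\sqrt{W\tr G}\diff\mu\le\frac14\int(W+\tr G)\diff\mu .
\]
Consequently,
\[
 \Var_\mu(\vp)\le2\Var_\mu(\psi)+2\mu(k)\le\frac12\Var_\mu(\vp)+\frac{17}2\int(u+w+\tr G)\diff\mu ,
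\]
and hence $\Xi(z)\ge0$.

For general $z\in\mathcal Z$, let $\alpha=\min(0,\inf\Psi_z)$, which is finite. Applying what we have shown with $u-\alpha/2$ in place of $u$ gives
\begin{equation}\label{eq:dual}
 \min(0,\inf\Psi_z)\le\Xi(z).
\end{equation}

\textit{Step 2: Separation.} Let $z_0,\dots,z_n\in\mathcal Z$ and $\eps>0$. We claim that some finitely supported sub-probability measure $\eta$ on paths of finite energy satisfies $\int\Psi_{z_i}\diff\eta<\Xi(z_i)+\eps$ for all $i$. Otherwise, the convex set of all vectors $(\int\Psi_{z_i}\diff\eta-\Xi(z_i))_i$ does not meet $(-\infty,\eps)^{n+1}$. Then there is a probability vector $(p_i)$ with
\[
 \sum_ip_i\Bigl(\int\Psi_{z_i}\diff\eta-\Xi(z_i)\Bigr)\ge\eps\qquad\text{for all such }\eta .
\]
Form $z\in\mathcal Z$ by averaging $u_i$, $w_i$ and $G_i$ with weights $p_i$, and by concatenating the maps $\sqrt{p_i}\,\vp_i$. Then $\Psi_z=\sum p_i\Psi_{z_i}$ and $\Xi(z)=\sum p_i\Xi(z_i)$. Taking for $\eta$ the zero measure and the Dirac measures contradicts \eqref{eq:dual}.

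Each $\Psi_z$ is bounded below and lower semicontinuous on $C([0,1],\S)$. Hence the sets
\[
 \mathcal K_{z,\eps}=\Bigl\{\text{sub-probability measures }\eta:\int\Psi_z\diff\eta\le\Xi(z)+\eps\Bigr\}
\]
are weakly closed, and we have just shown that finitely many of them always intersect. Let $z_0=(0,u_0,0,g)$, where $u_0\geq0$ is continuous and integrable with compact sublevel sets. By completeness and the Arzelà--Ascoli theorem, $\Psi_{z_0}$ has compact sublevel sets. So $\mathcal K_{z_0,1}$ is compact by Prokhorov's theorem. It follows that there is one $\eta$ with $\int\Psi_z\diff\eta\le\Xi(z)$ for all $z\in\mathcal Z$. We may symmetrise $\eta$ under time reversal, since each $\Psi_z$ is invariant.

The choice $z=(0,0,0,g)$ shows that $\eta$ has finite mean energy. By considering $G+\eps g$ and letting $\eps\to0$, we can therefore allow all test metrics, including $G=0$. Taking only one of $u$, $w$, $G$ and $\vp$ to be non-zero gives \eqref{eq:R1}--\eqref{eq:R3} for bounded continuous functions. Then \eqref{eq:R1} is an inequality between measures, and \eqref{eq:R3} extends to $L^2(\mu)$ by \eqref{eq:R1} and density.
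\end{proof}

\subsection{Proof of the completion lemma}\label{ssec:completion}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Slow down the paths of Lemma~\ref{lem:routing} to duration $T$, and let $\Lambda'$ be the image of $\eta/(4T)$. Its departure measure is at most $\mu/(4T)$, its occupation measure is at most $\mu/4$, and it satisfies \eqref{eq:expander}. By disintegration, there is a measurable field $A$ of non-negative symmetric endomorphisms of the tangent spaces such that
\[
 \iint_0^TG(\dot\gamma_s,\dot\gamma_s)\diff s\diff\Lambda'=\int\tr(AG)\diff\mu\qquad\text{for all test metrics }G.
\]
By \eqref{eq:R2}, the right-hand side is at most $\frac14\int\tr G\diff\mu$, so we may take $0\le A\le\frac14I$ everywhere. It remains to supply the missing second moment $B=I-A$, which satisfies $\frac34I\le B\le I$.

Let $\diff\theta$ be the uniform probability measure on the unit sphere of $T_x\S$, and put
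\[
 \sigma(x,\theta)=d\,(\det B(x))^{-1/2}\,\langle\theta,B(x)^{-1}\theta\rangle^{-(d+2)/2}\ \ge\ \sigma_0:=d\,(3/4)^{(d+2)/2}.
\]
Computing the covariance of $\mathcal N(0,B(x))$ in polar coordinates shows that
\begin{equation}\label{eq:polar}
 \int\sigma(x,\theta)\,\theta\otimes\theta\diff\theta=B(x).
\end{equation}

Choose a continuous function $\ell$ from the interior of $\S$ to $(0,1]$ such that the closed ball of radius $\ell(y)$ around $y$ lies in the interior, and such that $e^{U(x)-U(y)}\le2$ for all $x$ in this ball. Let $(\Phi_s)$ be the geodesic flow on the unit tangent bundle of the interior. It preserves $\mathrm{vol}(\diff x)\diff\theta$. Hence, for measurable $H\ge0$,
\begin{equation}\label{eq:liouville}
 \iint\!\!\int_0^{\ell(y)}H(\Phi_s(y,\theta))\diff s\diff\theta\,\mu(\diff y)=\iint H(x,\theta)\,j(x,\theta)\diff\theta\,\mu(\diff x),
\end{equation}
where
\[
 j(x,\theta)=\int_0^11_{\{s<\ell(y_s)\}}\,e^{U(x)-U(y_s)}\diff s .
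\]
Here $y_s$ is the base point of $\Phi_{-s}(x,\theta)$, and the integrand is zero if this is undefined. We have $0<j\le2$.

Fix $\delta>0$ and define the speed $v=\sigma/(2\delta j)\ge\sigma_0/(4\delta)$. To each $(y,\theta)$ we associate the following excursion. It runs through the geodesic $\Phi_s(y,\theta)$, $0\le s\le\ell(y)$, with speed $v(\Phi_s(y,\theta))$, and then returns to $y$ by the time-reversed motion. The time needed to reach arc length $s$ is the integral of the positive bounded function $1/v$. Its inverse function is absolutely continuous, and hence so is the excursion. Each excursion is its own time reversal and has duration at most $8\delta/\sigma_0$.

Let $\Lambda''$ be the image of $\delta\,\mu(\diff y)\diff\theta$ under this construction. Its departure measure is $\delta\mu$. By \eqref{eq:liouville}, its occupation measure has $\mu$-density $2\delta\int j/v\diff\theta\le16\delta^2/\sigma_0$. By \eqref{eq:liouville} and \eqref{eq:polar},
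\[
 \iint_0^\zeta\mathrm df(\dot\gamma_s)^2\diff s\diff\Lambda''=2\delta\iint j\,v\,\mathrm df(\theta)^2\diff\theta\diff\mu=\int\langle\nabla f,B\nabla f\rangle\diff\mu .
\]
We choose $\delta$ so small that $8\delta/\sigma_0\le T$, $16\delta^2/\sigma_0\le\frac14$ and $\delta\le1/(2T)$. Then $\Lambda=\Lambda'+\Lambda''$ has all the required properties. The dimension enters only through $\delta$.
\end{proof}

\section{Comparison with the Cheeger constant}\label{sec:cheeger}

The Cheeger constant $h$ is the largest number such that
\[
 h\int|f-\med f|\diff\mu\le\int|\nabla f|\diff\mu
\]
for all $f\in C_c^\infty(\S)$, or equivalently for all Lipschitz functions $f$. Here $\med f$ is a median of $f$. In our normalisation, Cheeger's inequality reads $m\ge h^2/8$. The converse bound $m=O(h^2)$, known as Buser's inequality, holds under non-negative curvature but not in general. For Markov chains it is classical that conductance limits lifting \cite{CLP,RS}, and part (i) below is the analogue of this fact. Parts (ii)--(iv) address its converse.

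\begin{Thm}[Lifts and bottlenecks]\label{thm:cheeger}
\begin{enumerate}[(i)]
 \item One always has $t_*\ge1/(2h)$.
 \item If $d=1$, or if $d=2$ and $\S$ is diffeomorphic to a region of the plane, then $t_*\le C/h$.
 \item Let $\S=\R^d$ with the Euclidean metric, $U\in C^2$, $\|\nabla^2U\|\le\beta$ and $h>0$. Then
 \[
  t_*\le\frac Ch\sqrt{1+d\log(3\beta/m)} .
 \]
 \item For every $\eps\in(0,\frac12]$, there is a smooth potential on Euclidean $\R^3$ with
 \[
  h\ge\frac{\sqrt\eps}5,\qquad m\le5\eps,\qquad t_*\ge\frac1{40\,\eps}.
 \]
\end{enumerate}
\end{Thm}

By (i), Buser's inequality is necessary for the existence of optimal lifts. By (ii), it is sufficient on the line and in the plane, for all potentials and diffusion matrices. The examples in (iv) satisfy $h^2/8\le m\le125h^2$, but $t_*\sqrt m\to\infty$ as $\eps\to0$. So it is not sufficient in dimension three.

\begin{Exa}[The real line]
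On Euclidean $\R$, the formula for $h$ in \cite{BH} shows that $t_*$ is, up to a universal factor,
\[
 \sup_{x\in\R}\ e^{U(x)}\min\bigl\{\mu((-\infty,x)),\,\mu((x,\infty))\bigr\}.
\]
For $R\ge1$, consider the double well given, up to normalisation, by $U(x)=-x^2/2$ for $|x|\le R$ and $U(x)=(|x|-2R)^2/2-R^2$ otherwise. Then $t_*\ge c\,e^{R^2}$, while $m$ is of order $e^{-R^2}$ by Muckenhoupt's criterion \cite[Section 4.5]{BGL}. Here $U''\ge-Km$ with $K=1/m$, and $t_*\ge c\sqrt{(1+K)/m}$. Thus no lift improves, in general, the dependence on $K$ in the Langevin rate of \cite{CLW,EGHLM}.
\end{Exa}

\subsection{The lower bound and the planar case}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}(i)]
Let $f\in C_c^\infty(\S)$, and let $\chi$ be a smooth non-decreasing function that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. The function $f_s=\chi((f-s)/\eps)$ takes values in $[0,1]$, so the pair $(f_s,\mathrm df_s\otimes\mathrm df_s)$ is admissible. Hence $\Var_\mu(f_s)\le\CH\int|\nabla f_s|\diff\mu$. We integrate over $s\in\R$ and let $\eps\to0$. By Fatou's lemma,
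\[
 \frac12\int|f-\med f|\diff\mu\le\int_\R\mu(f>s)\,\mu(f\le s)\diff s\le\CH\int|\nabla f|\diff\mu .\qedhere
\]
\end{proof}

For the upper bounds we assume $h>0$, fix an admissible pair $(\vp,G)$, and put $\rho=d_G$ and $a=\cost(G)/h$. By \eqref{eq:lipgrad},
\begin{equation}\label{eq:a}
 \int|f-\med f|\diff\mu\le a\qquad\text{for all $f$ that are $1$-Lipschitz for $\rho$}.
\end{equation}

In the planar case we use a theorem of Rabinovich \cite{Rab}, which is based on the decomposition of Klein, Plotkin and Rao \cite{KPR}. Let $\rho'$ be the path metric of a finite connected planar graph with non-negative edge lengths, and let $\nu$ be a probability measure on the vertices. Then there is a function $f'$ on the vertices, $1$-Lipschitz for $\rho'$, such that
\begin{equation}\label{eq:rab}
 \iint\rho'\diff\nu\diff\nu\le C\iint|f'(x)-f'(y)|\,\nu(\diff x)\nu(\diff y).
\end{equation}
The theorem is usually stated for uniform $\nu$ and positive lengths. The general case follows by attaching many short pendant edges and passing to the limit.

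\begin{proof}[Proof of Theorem~\ref{thm:cheeger}(ii)]
By \eqref{eq:a}, $\rho$ has a finite first moment under $\mu$. Given $\eps>0$, we can thus couple $\mu$ with a finitely supported measure $\nu$ in the interior of $\S$, at expected $\rho$-distance at most $\eps$. Join any two points of the support of $\nu$ by a curve whose $G$-length exceeds their $\rho$-distance by at most $\eps$. For $d=2$, we take these curves to be polygonal in the planar chart. Their union is a finite planar graph; for $d=1$ it is a path or a cycle. With $G$-lengths as edge lengths, its path metric satisfies $\rho\le\rho'\le\rho+\eps$ on the support of $\nu$.

Take $f'$ as in \eqref{eq:rab}, and let $f(x)=\min_y(f'(y)+\rho(x,y))$, where $y$ ranges over the support of $\nu$. Then $f$ is $1$-Lipschitz for $\rho$, and $f'-\eps\le f\le f'$ on the support. By \eqref{eq:rab} and \eqref{eq:a},
\[
 2\Var_\mu(\vp)\le\iint\rho\diff\mu\diff\mu\le2\eps+C(2a+3\eps).
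\]
Letting $\eps\to0$ gives $\CH\le C/h$, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Smooth potentials}

The next lemma is a weighted form of the structure theorem of \cite{ARV}. That only a Hölder bound is needed there was pointed out in \cite{ALS}, and the use of Gaussian concentration for maxima comes from \cite{ARV,Lee,Roth}. We give a short proof in which a Lipschitz envelope replaces the usual chaining of matchings.

\begin{Lem}[Rounding]\label{lem:rounding}
Let $\rho$ be a continuous pseudometric on a Polish space $E$, and let $\mu$ be a probability measure satisfying \eqref{eq:a}. Suppose that a set $E'$ with $\mu(E')\ge9/10$ is covered by $n$ closed $\rho$-balls of radius $r\ge0$. Then every $\vp\colon E\to\R^N$ with $|\vp(x)-\vp(y)|^2\le\rho(x,y)$ satisfies
\[
 \Var_\mu(\vp)\le C(a+r)\sqrt{\log2n}.
\]
\end{Lem}

\begin{proof}
Let $Y$ be the set of centres, and let $\nu$ be the image of $\mu(\,\cdot\mid E')$ under a nearest-centre map. By \eqref{eq:a}, every $1$-Lipschitz function $f$ satisfies
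\[
 \iint|f(x)-f(y)|\,\nu(\diff x)\nu(\diff y)\le b:=3(a+r).
\]
For $L>0$ and a standard Gaussian vector $\xi$ in $\R^N$, define
\[
 \psi_\xi(x)=\max_{y\in Y}\bigl(\langle\vp(y),\xi\rangle-L\rho(x,y)\bigr),\qquad e_\xi(x)=\psi_\xi(x)-\langle\vp(x),\xi\rangle .
\]
The function $\psi_\xi$ is $L$-Lipschitz on $E$. Fix $x\in Y$. For almost every $\xi$ we have $\nabla_\xi e_\xi(x)=\vp(y^*)-\vp(x)$, where $y^*$ is a maximiser. Comparing $y^*$ with the competitor $x$ gives
\[
 L|\vp(y^*)-\vp(x)|^2\le L\rho(x,y^*)\le\langle\vp(y^*)-\vp(x),\xi\rangle\le|\vp(y^*)-\vp(x)|\,M,
\]
where $M$ is the maximum of the absolute values of at most $n$ standard Gaussian variables. So $|\nabla_\xi e_\xi(x)|\le M/L$, and $\Ex M^2\le4\log2n$. By the Gaussian Poincaré inequality, an independent copy $\xi'$ of $\xi$ satisfies
\[
 \Ex|e_\xi(x)-e_{\xi'}(x)|\le3\sqrt{\log2n}/L .
\]
Now $\langle\vp,\xi-\xi'\rangle=(\psi_\xi-\psi_{\xi'})-(e_\xi-e_{\xi'})$, and $\Ex|\langle z,\xi-\xi'\rangle|\ge|z|$ for all $z\in\R^N$. Therefore
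\[
 D:=\iint|\vp(x)-\vp(y)|\,\nu(\diff x)\nu(\diff y)\le2Lb+6\sqrt{\log2n}/L .
\]
Optimising over $L$ yields $D^2\le48\,b\sqrt{\log2n}$.

By Markov's inequality, there is a point $z\in\R^N$ with $\nu(|\vp-z|\le3D)\ge2/3$. With $R=3D+\sqrt r$, the set $A=\{|\vp-z|\le R\}$ then has $\mu(A)\ge3/5$. The function $\rho(\cdot,A)$ is $1$-Lipschitz, has median zero, and dominates $(|\vp-z|-R)_+^2$. By \eqref{eq:a}, we conclude that $\Var_\mu(\vp)\le2R^2+2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}(iii)]
We first consider an arbitrary lift and $t>0$. Let $p_x$ be the law of $X_t$ given $X_0=x$, and let $I=\int\KL(p_x\mid\mu)\,\mu(\diff x)$ be the mutual information of $X_0$ and $X_t$. We claim that
\begin{equation}\label{eq:info}
 \CH\le C\,(t+h^{-1})\sqrt{1+I}.
\end{equation}
Put $s=t\cost(G)$. Let $E'$ be the set of all $x$ with $\KL(p_x\mid\mu)\le20I$ and $\int\rho(x,y)\,p_x(\diff y)\le20s$. By Lemma~\ref{lem:displacement} and Markov's inequality, $\mu(E')\ge9/10$. For $x\in E'$, the closed $\rho$-ball $B$ of radius $40s$ around $x$ has $p_x(B)\ge\frac12$. Since
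\[
 \KL(p_x\mid\mu)\ge p_x(B)\log(1/\mu(B))-\log2,
\]
we get $\mu(B)\ge\frac14e^{-40I}$. A maximal subset of $E'$ with mutual distances larger than $80s$ thus has at most $4e^{40I}$ points. Lemma~\ref{lem:rounding} with $r=80s$ proves \eqref{eq:info}.

We apply this to the Hamiltonian flow $\ddot X=-\nabla U(X)$ with standard Gaussian initial velocity $v$, which is a lift \cite[Example 3]{EL}, and to $t=\beta^{-1/2}$. The matrix $M_s=\partial X_s/\partial v$ solves $\ddot M=-\nabla^2U(X)M$ with $M_0=0$ and $\dot M_0=I_d$. Therefore
\[
 \|M_t-tI_d\|\le t(\sinh1-1)\le t/5 .
\]
So $v\mapsto X_t$ is a diffeomorphism, and $p_x$ has a density bounded by $(2\pi)^{-d/2}(4t/5)^{-d}$. Each coordinate has variance at most $1/(2m)$ under $\mu$. Hence the differential entropy of $\mu$ satisfies $\int U\diff\mu\le\frac d2\log(\pi e/m)$. Adding the two bounds gives
\[
 0\le I\le\frac d2\log\frac{25e\beta}{32m}\le\frac d2\log\frac{3\beta}m .
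\]
In particular, $t\le\sqrt{3/m}\le5/h$. The claim follows from \eqref{eq:info} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{An obstruction that is not a bottleneck}

We first construct a Markov chain. For a reversible transition matrix $P$ on a finite set $V$ with invariant law $\mu$, we write
\[
 Q(x,y)=\mu(x)P(x,y),\qquad Q(w)=\sum_{x,y}Q(x,y)w(x,y),\qquad\Phi=\min_{0<\mu(A)\le1/2}\frac{Q(A\times A^c)}{\mu(A)}.
\]
Here $\Phi$ is the conductance. The discrete co-area formula gives
\begin{equation}\label{eq:coarea}
 \sum_x\mu(x)|f(x)-\med f|\le\frac1{2\Phi}\sum_{x,y}Q(x,y)|f(x)-f(y)| .
\end{equation}
The chain is called lazy if $P(x,x)\ge\frac12$ for all $x$.

Consider $n$ spins $\pm1$ on a ring. With probability $\frac12$ nothing happens. Otherwise, each spin is independently resampled with probability $\eps$. The \emph{necklace chain} is this process observed up to rotations of the ring. It is lazy and reversible. The idea of dividing the cube by a transitive group, in order to destroy its coordinate cuts, comes from the theory of metric embeddings \cite{KN,DKSV}.

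\begin{Lem}[Necklace chain]\label{lem:necklace}
Let $\eps\in(0,\frac12]$, and let $n$ be a sufficiently large prime. Then the necklace chain has spectral gap $\eps/2$ and conductance $\Phi\ge\sqrt\eps/6$. Moreover, there are a metric $\rho$ on $V$ and a map $\vp\colon V\to\R^n$ with
\[
 |\vp(x)-\vp(y)|^2\le\rho(x,y),\qquad\Var_\mu(\vp)\ge\tfrac15,\qquad Q(\rho)\le\eps .
\]
\end{Lem}

\begin{proof}
Put $\vartheta=1-\eps$, and let $T_\vartheta$ be the resampling operator on $\{\pm1\}^n$. The operator $(I+T_\vartheta)/2$ has spectral gap $\eps/2$. The gap is attained by the magnetisation, which is invariant under rotations.

Let $A\subseteq\{\pm1\}^n$ be invariant under rotations, with measure $\alpha\le\frac12$. Then $Q(A\times A^c)=\frac12(\alpha-\langle1_A,T_\vartheta1_A\rangle)$. Hypercontractivity \cite[Chapter 9]{OD} gives $\langle1_A,T_\vartheta1_A\rangle\le\alpha^{2/(1+\vartheta)}$. This is at most $\alpha/2$ if $\alpha\le\alpha_0(\eps)$, which settles the case of small sets.

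For larger sets we use the Majority is Stablest theorem \cite[Theorem 4.4]{MOO}. For every $\delta>0$, it provides $k$ and $\tau>0$, independent of $n$, with the following property. If $f\colon\{\pm1\}^n\to[0,1]$ has mean $\alpha$, and its Fourier--Walsh coefficients satisfy $\sum_{S\ni i,\,|S|\le k}\hat f(S)^2\le\tau$ for all $i$, then
\[
 \langle f,T_\vartheta f\rangle\le\Gamma_\vartheta(\alpha)+\delta .
\]
Here $\Gamma_\vartheta(\alpha)=\mathbb P(\xi\le s,\xi'\le s)$ for standard Gaussian variables with correlation $\vartheta$, and $\mathbb P(\xi\le s)=\alpha$. For $f=1_A$, the $n$ sums above are equal and hence at most $k/n$, so the theorem applies for large $n$. The derivative $\Gamma_\vartheta'(\alpha)=2\,\mathbb P\bigl(\xi\le s\sqrt{(1-\vartheta)/(1+\vartheta)}\bigr)$ is increasing. By convexity,
\[
 \frac{\Gamma_\vartheta(\alpha)}\alpha\le2\,\Gamma_\vartheta(\tfrac12)=1-\frac{\arccos\vartheta}\pi\le1-\frac{\sqrt{2\eps}}\pi .
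\]
Choosing $\delta=(\sqrt2/\pi-1/3)\sqrt\eps\,\alpha_0$ yields $\Phi\ge\sqrt\eps/6$.

Let $\rho(x,y)$ be $4/n$ times the smallest Hamming distance between representatives of the necklaces $x$ and $y$. This is a metric. Each spin flips with probability $\eps/4$, so $Q(\rho)\le\eps$. Define
\[
 \vp_k(x)=\frac1n\Bigl|\sum_{j=1}^nx_je^{2\pi\mathrm ijk/n}\Bigr|,\qquad k=0,\dots,n-1 .
\]
These functions are invariant under rotations, and Parseval's identity gives the Hölder bound. As $n$ is prime, the variables $\sqrt n\,\vp_k$ with $k\neq0$ all have the same law. They have second moment one, and they converge in law to the modulus of a standard complex Gaussian variable. Hence $\liminf_n\Var_\mu(\vp)\ge1-\pi/4>1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}(iv)]
Take $V,\mu,Q,\rho,\vp$ from Lemma~\ref{lem:necklace}. Place the points of $V$ in $\R^3$, and join each pair by a smooth embedded arc of length one, in such a way that the arcs meet only in common endpoints. Let $\nu$ be the law of the following random point: choose $(x,y)\sim Q$, and take a uniform point on the arc from $x$ to $y$, or the point $x$ if $x=y$. By laziness, $\nu\ge\mu/2$. We show that $\nu_\delta=\nu*\mathcal N(0,\delta^2I_3)$, which has a smooth positive density, has the required properties for small $\delta$.

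\textit{Cheeger constant.} Let $f\in C_c^\infty(\R^3)$ and $f_\delta=f*\mathcal N(0,\delta^2I_3)$, and let $\bar f$ be a $\mu$-median of $f_\delta|_V$. The oscillation of $f_\delta$ on an arc is at most the integral of $|\nabla f_\delta|$ along it. By \eqref{eq:coarea},
\[
 \int|f_\delta-\bar f|\diff\nu\le\Bigl(1+\frac1{2\Phi}\Bigr)\int|\nabla f_\delta|\diff\nu\le\Bigl(1+\frac3{\sqrt\eps}\Bigr)\int|\nabla f|\diff\nu_\delta .
\]
The Gaussian $L^1$ Poincaré inequality, whose constant is less than $2$ \cite{Pis}, gives
\[
 \int\Ex|f(z+\delta\xi)-f_\delta(z)|\,\nu(\diff z)\le2\delta\int|\nabla f|\diff\nu_\delta .
\]
Adding these bounds shows that $1/h\le5/\sqrt\eps$ for $\delta\le\frac12$.

\textit{Spectral gap.} Let $(e_x)$ be the standard basis of $\R^V$. Choose $F\in C_c^1(\R^3,\R^V)$ that equals $e_x$ near each $x\in V$, and that has the form $(1-\chi)e_x+\chi e_y$ near the arc from $x$ to $y$, with $|\nabla\chi|\le2$ on the arc. For this, take $\chi$ to be a function of the nearest point on the arc that is constant near both ends, and then apply a cut-off. Let $f_0$ be the magnetisation and $f=\sum_xf_0(x)F_x$. Then
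\[
 \frac12\int|\nabla f|^2\diff\nu\le2\sum_{x,y}Q(x,y)(f_0(x)-f_0(y))^2=2\eps\Var_\mu(f_0)\le4\eps\Var_\nu(f).
\]
Since $\nu_\delta\to\nu$ weakly, we get $m\le5\eps$ for small $\delta$.

\textit{Hölder--Poincaré constant.} Equip $\R^V$ with the seminorm $\|p\|=\max_z|\sum_xp_x\rho(x,z)|$, so that $\|e_x-e_y\|=\rho(x,y)$. Let $\omega=\max_{|v|=1}\|\mathrm dF(v)\|$ and $G=\omega^2I_3$. Then $d_G\ge\rho$ on $V$. By Lemma~\ref{lem:minty} with $k=0$, the map $\vp$ extends to $\R^3$ in such a way that $(\vp,G)$ is admissible. We have
\[
 \Var_\nu(\vp)\ge\frac1{10},\qquad\int\sqrt{\tr G}\diff\nu\le2\sqrt3\,Q(\rho)\le2\sqrt3\,\eps .
\]
By weak convergence, $t_*\ge\CH\ge1/(40\eps)$ for small $\delta$.
\end{proof}

\section{Lifts of Markov chains}\label{sec:chains}

Let $P$ be a lazy, irreducible and reversible chain on a set $V$ with $n\ge2$ elements. As in \cite{CLP}, a lift is a finite Markov chain $\hat P$ with an invariant law $\hat\mu$ and a surjection $\pi$ onto $V$, such that $(\pi(\hat Z_0),\pi(\hat Z_1))$ has law $Q$ in stationarity. We define $\trel(\hat P)$ and $t_*(P)$ as before, with integer times. Let $\CH(P)$ be the smallest constant such that $\Var_\mu(\vp)\le\CH(P)\,Q(\rho)$ for all pseudometrics $\rho$ on $V$ and all maps $\vp\colon V\to\R^N$ with $|\vp(x)-\vp(y)|^2\le\rho(x,y)$.

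\begin{Thm}[The fastest lift of a Markov chain]\label{thm:chains}
One has $\CH(P)\le t_*(P)\le C\,\CH(P)$.
\end{Thm}

\begin{Cor}[No acceleration despite optimal conductance]
There are lazy reversible chains with arbitrarily small spectral gap $m$ and conductance $\Phi\ge\sqrt{m/18}$ for which every lift has relaxation time at least $1/(10m)$.
\end{Cor}

The corollary follows at once from Theorem~\ref{thm:chains} and Lemma~\ref{lem:necklace}.

\begin{Rem}
\begin{enumerate}[(i)]
 \item The number $1/\CH(P)$ is the value of a semidefinite program of polynomial size, whose variables are $\rho$ and the Gram matrix of $\vp$. So $t_*(P)$ can be computed up to a universal factor in polynomial time. Requiring equality in the Hölder bound gives the Goemans--Linial relaxation of the sparsest cut problem. The version with an inequality is the one behind expander flows \cite{ARV,ALS}.
 \item Indicator functions give $\CH(P)\ge1/(4\Phi)$. Lemma~\ref{lem:rounding} with $r=0$ and \eqref{eq:coarea} give $\CH(P)\le C\sqrt{\log n}/\Phi$. By the integrality gap in the preprint \cite{OAI}, the factor $\sqrt{\log n}$ is sharp up to a power of $\log\log n$. The corresponding factor for the mixing time in \cite{CLP} is $\log(1/\min\mu)$.
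\end{enumerate}
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
The triangle inequality gives $\Ex\rho(X_0,X_t)\le t\,Q(\rho)$ for every lift. The lower bound now follows as in Theorem~\ref{thm:main}(i).

For the upper bound, testing with the indicator function of a point of mass at most $\frac12$ shows that $\CH(P)\ge\frac12$. Let $T$ be the smallest even integer with $T\ge128\,\CH(P)$, so that $64\le T\le132\,\CH(P)$. A walk is a sequence of states in which consecutive pairs have $Q>0$.

\textit{Routing.} Suppose that $u\ge0$, a symmetric function $w\ge0$ and a centred map $\vp$ satisfy
\[
 |\vp(\gamma_0)-\vp(\gamma_T)|^2\le u(\gamma_0)+u(\gamma_T)+\frac1T\sum_{s=1}^Tw(\gamma_{s-1},\gamma_s)
\]
for all walks with $T$ steps. Put $\tilde u(x)=u(x)+w(x,x)$ and
\[
 W(x,y)=w(x,y)+\tilde u(x)+\tilde u(y)+|\vp(x)|^2+|\vp(y)|^2 .
\]
Let $\rho$ be the path pseudometric with edge lengths $W/T$. Consider a walk from $x$ to $y$ with $\tau$ steps and length $\ell$. Stopping it at a time $t\le\min(\tau,T)$ gives $|\vp(x)-\vp(\gamma_t)|^2\le u(x)+\tilde u(\gamma_t)+\ell$. If $\tau>T$, averaging over $t=1,\dots,T$ as in Section~\ref{ssec:routing} gives $|\vp(x)|^2\le2u(x)+4\ell$, and similarly at $y$. In both cases,
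\[
 |\vp(x)-\vp(y)|^2\le4\tilde u(x)+4\tilde u(y)+16\rho(x,y).
\]
By Lemma~\ref{lem:minty} and the choice of $T$, we obtain $\Var_\mu(\vp)\le\frac14Q(W)+8\mu(\tilde u)$. Now $Q(W)=Q(w)+2\mu(\tilde u)+2\Var_\mu(\vp)$, and laziness gives $\mu(\tilde u)\le\mu(u)+2Q(w)$. Hence
\[
 \Var_\mu(\vp)\le35\bigl(\mu(u)+Q(w)\bigr).
\]
The separation argument of Section~\ref{ssec:routing} now applies, with compactness being automatic. It yields a reversal-invariant measure $\eta$ on walks with $T$ steps such that
\begin{gather*}
 \eta(\gamma_0=x)\le\mu(x),\qquad\sum_{s=1}^T\eta(\gamma_{s-1}=x,\gamma_s=y)\le T\,Q(x,y),\\
 \int(f(\gamma_0)-f(\gamma_T))^2\diff\eta\ge\frac1{35}\Var_\mu(f).
\end{gather*}

\textit{Completion.} Let $\Lambda'=\eta/(4T)$, and let $Q'(x,y)=\sum_s\Lambda'(\gamma_{s-1}=x,\gamma_s=y)\le Q(x,y)/4$ be its edge usage. The matrix $R=Q-Q'-\frac14\diag(\mu)$ is symmetric, and it is non-negative by laziness. For each ordered pair $(x,y)$, add to $\Lambda'$ the walk $x,y,x,\dots,y,x$ with $T$ steps and mass $R(x,y)/T$. The resulting measure $\Lambda$ is invariant under reversal. It has edge usage exactly $Q-\frac14\diag(\mu)$, and its departure measure satisfies $\Lambda_0\le2\mu/T$.

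\textit{The lift.} The states are the points $x\in V$, with mass $\mu_0(x)=\mu(x)/4+\Lambda_0(x)$, and the pairs $(\gamma,s)$ with $1\le s<T$ and $\Lambda(\gamma)>0$, with mass $\Lambda(\gamma)$. We put $\pi(x)=x$ and $\pi(\gamma,s)=\gamma_s$. From $x$, the chain moves to $(\gamma,1)$ with probability $\Lambda(\gamma)/\mu_0(x)$ for each $\gamma$ starting at $x$. It stays at $x$ with the remaining probability $\mu(x)/(4\mu_0(x))\ge\frac12$. From $(\gamma,s)$ it moves to $(\gamma,s+1)$, where $(\gamma,T)$ means the state $\gamma_T$. The given masses are invariant, and the stationary flow projects to $Q$. So this is a lift.

\textit{Relaxation.} For $F$ with mean zero, let $F_t=\hat P^tF$, $r_t=F_t|_V$, $b_t(\gamma)=F_t(\gamma,1)$ and $D(t)=\int(b_t(\gamma)-r_t(\gamma_0))^2\diff\Lambda$. The difference $\|F_t\|^2-\|F_{t+1}\|^2$ is the mean conditional variance of $F_t$ after one step. Since resting states are held with probability at least $\frac12$, it is at least $D(t)/2$. Furthermore,
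\[
 r_{t+1}(x)-r_t(x)=\frac1{\mu_0(x)}\sum_{\gamma:\gamma_0=x}\Lambda(\gamma)\bigl(b_t(\gamma)-r_t(x)\bigr),
\]
so that $\mu((r_{t+1}-r_t)^2)\le32D(t)/T$ by the Cauchy--Schwarz inequality. Put
\[
 J=\sum_{t<2T}D(t),\qquad\omega=\sum_{t<2T}|r_{t+1}-r_t|,\qquad f=r_{2T}.
\]
Then $\mu(\omega^2)\le64J$. For $T\le t<2T$ we have $b_t(\gamma)=r_{t-T+1}(\gamma_T)$. As in Step~4 of the proof of Theorem~\ref{thm:main}, this gives
\[
 \frac1{140\,T}\Var_\mu(f)\le\int(f(\gamma_0)-f(\gamma_T))^2\diff\Lambda\le\frac{CJ}T .
\]
Finally, $F_{2T}(\gamma,s)=r_{T+s}(\gamma_T)$ differs from $f(\gamma_T)$ by at most $\omega(\gamma_T)$. Therefore
\[
 \|F_{2T}\|^2\le C\bigl(\Var_\mu(f)+\mu(\omega^2)\bigr)\le CJ\le C\bigl(\|F\|^2-\|F_{2T}\|^2\bigr),
\]
and iterating yields $\trel(\hat P)\le CT$.
\end{proof}

\end{document}
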